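\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Gk}{{\mathcal G}}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong coincidence and overlap coincidence]{A short proof that multiple strong coincidence is equivalent to overlap coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama proved that for a non-rod self-affine tiling with connected tiles and the Meyer property, overlap coincidence is equivalent to strong coincidence for a finite family of choices of control points. We prove both implications directly from the definitions. One is an induction on sums of return vectors. The other comes from looking at the farthest point of a bounded region of one color.
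\end{abstract}

\maketitle

\section{Introduction}

Coincidence conditions turn the question of whether a substitutive dynamical system has pure discrete spectrum into combinatorics. Dekking's condition \cite{Dek} for substitutions of constant length has two well-known successors. The \emph{strong coincidence} of Arnoux and Ito \cite{AI} allows a Pisot substitution to be realized as a domain exchange. The \emph{overlap coincidence} of Solomyak \cite{Sol} characterizes pure discrete spectrum for self-affine tilings with the Meyer property; see also \cite{LMS}.

Akiyama and Lee \cite{AL} defined strong coincidence in $\R^d$ and deduced it from overlap coincidence for suitable reference points. Their argument uses Lee's theorem on algebraic coincidence \cite{Lee}, a density criterion from \cite{Sol} and uniform patch frequencies. Akiyama \cite{Ak} obtained a converse, in which strong coincidence is assumed for many control points at once. He takes a component of the overlap graph with maximal spectral radius and makes it primitive by Perron--Frobenius theory. He finds an overlap of two colors in it by growing a chain of path connected patches and appealing to compactness and minimality of the tiling space. He then builds control points from that overlap with the help of a lemma on cycles in graphs.

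In this note we prove the resulting equivalence (Theorem \ref{Main}) without any of these tools. The main step is Lemma \ref{Far}: at the farthest point of a bounded region of one color, a tile cannot be shifted without leaving the region. It follows that \emph{every} overlap leads either to a coincidence or to an overlap of two colors, and the pigeonhole principle supplies a recurrent one. We keep Akiyama's idea of reading off control points from a recurrent overlap of two colors. Extreme points are the folklore way to see that a bounded region has at most one tiling by translates of one tile. For the other implication we use a short induction (Lemma \ref{Sum}). It is a one-tile version of the transitivity of dense eventual coincidence used by Barge, \v{S}timac and Williams \cite[\S 4]{BSW}.

\section{Terminology}

The definitions are those of \cite{Ak}, with slightly lighter notation.

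\subsection{Tiles and tilings}

A \emph{tile} $T$ consists of a color in $\{1,\dots,m\}$ and a nonempty compact set $\supp T\subset\R^d$ that is the closure of its interior $T^\circ$. We fix prototiles $T_1,\dots,T_m$, and every tile of color $i$ is a translate of $T_i$. Two tiles \emph{overlap} if their interiors meet. A \emph{tiling} is a set of tiles that covers $\R^d$ and in which distinct tiles do not overlap. Such a set is locally finite, and its finite subsets are called \emph{patches}.

A \emph{substitution} $\Omega$ with expansive matrix $Q$ assigns to each tile $T$ a patch $\Omega(T)$ with support $Q\supp T$, in such a way that $\Omega(T+x)=\Omega(T)+Qx$. We assume that it is \emph{primitive}: for some $e\ge1$, every $\Omega^e(T_i)$ contains all colors. The same then holds for all larger exponents. Throughout, $\Tk$ is a \emph{self-affine tiling}. This means that $\Omega(\Tk)=\Tk$, that $\Tk$ has only finitely many patches of diameter below any given bound up to translation (FLC), and that each patch of $\Tk$ recurs in every sufficiently large ball (repetitivity).

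We shall use three elementary facts.
\begin{itemize}
\item[(F1)] Any tile $A$ is covered by the tiles of a given tiling that overlap $A$.
\item[(F2)] Let $\Sk$ be a translate of $\Tk$, and let $B\in\Sk$ and $C\in\Omega^k(\Sk)$. If $C^\circ$ meets $Q^k\supp B$, then $C\in\Omega^k(B)$.
\item[(F3)] Let $W$ be a nonempty open set and $P$ a patch of $\Tk$. For all large $k$ there is a translate $P+t\subset\Tk$ with support in $Q^kW$.
\end{itemize}
Indeed, an open set that meets a tile also meets its interior. So the finitely many tiles in (F1) cover $A^\circ$, and hence its closure. For the same reason the tile $C$ in (F2) overlaps a tile of $\Omega^k(B)$, and hence equals it. Finally, (F3) follows from repetitivity because $Q$ is expansive.

\subsection{Control points}

A \emph{tile map} for $\Omega^n$ is a choice of $\gamma(T)\in\Omega^n(T)$ for every tile $T$, subject to $\gamma(T+x)=\gamma(T)+Q^nx$. Thus it may be prescribed freely on one tile of each color. The \emph{control point} $c(T)$ is the unique point of $\bigcap_{k\ge0}Q^{-nk}\supp\gamma^k(T)$. It satisfies
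\begin{equation}\label{cp}
c(T+x)=c(T)+x,\qquad c(\gamma(T))=Q^nc(T).
\end{equation}
Let $\Lam_i$ be the set of control points of the tiles of color $i$ in $\Tk$, and let $\Lam=\bigcup_i\Lam_i$. The control points are \emph{admissible} if $\bigcap_i(\supp T_i-c(T_i))$ has nonempty interior.

\subsection{Coincidences}

The control points admit \emph{strong coincidence} if, for any two tiles $U,V$, the patches $\Omega^k(U-c(U))$ and $\Omega^k(V-c(V))$ share a tile for some $k\ge1$. A shared tile gives shared tiles at all later steps, so it makes no difference whether one iterates $\Omega$ or $\Omega^n$.

Let $\Xi=\Xi(\Tk)$ be the set of \emph{return vectors}, that is, of those $y$ for which $\Tk$ and $\Tk-y$ share a tile. Clearly $-\Xi=\Xi$ and $Q\Xi\subset\Xi$. An \emph{overlap} is a pair $(A,B)$ of overlapping tiles with $A\in\Tk$ and $B\in\Tk-y$ for some $y\in\Xi$; in \cite{Ak} it is written $(A,y,B+y)$. It is a \emph{coincidence} if $A=B$, and we call it \emph{two-colored} if $A$ and $B$ have different colors. For $k\ge1$, its \emph{$k$-th descendants} are the pairs of overlapping tiles in $\Omega^k(A)\times\Omega^k(B)$. They are again overlaps. The tiling satisfies \emph{overlap coincidence} if, for some $k$, every overlap has a coincidence among its $k$-th descendants.

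The \emph{overlap graph} has the translation classes of overlaps as its vertices, with edges from each overlap to its first descendants. Paths of length $k$ correspond to $k$-th descendants.

Suppose that $\Xi$ is a \emph{Meyer set}, so that $\Xi-\Xi$ is uniformly discrete. Then the graph is finite \cite{Sol,LMS}; we recall why. Given an overlap $(U,V-y)$ with $U,V\in\Tk$, choose $U+x\in\Tk$ at uniformly bounded distance from $V$. By FLC, the pair $(U+x,V)$ lies in one of finitely many translation classes. Our overlap is a translate of $(U+x,V+x-y)$. Hence $x-y\in\Xi-\Xi$ is bounded and takes only finitely many values, which proves finiteness. In this case overlap coincidence just says that every overlap has a descendant that is a coincidence.

\section{Multiple strong coincidence and overlap coincidence}

Put $\Gk=\bigcup_{k\ge0}Q^{-k}(\Lam_1-\Lam_1)$, and write $\langle\,\cdot\,\rangle$ for the generated additive group. Primitivity gives $Q^e\Xi\subset\Lam_1-\Lam_1\subset\Xi$. Therefore
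\begin{equation}\label{group}
\langle\Gk\rangle=\bigcup_{k\ge0}Q^{-k}\langle\Xi\rangle ,
\end{equation}
and this union is increasing. The tiling $\Tk$ satisfies \emph{multiple strong coincidence of level $n$} if strong coincidence holds for every tile map of $\Omega^n$ whose control points are admissible and satisfy $\Lam-\Lam\subset\langle\Gk\rangle$.

A \emph{rod} is a set of tiles of $\Tk$, all of one color, whose union is connected and unbounded. The tiling is \emph{non-rod} if at least one of its tiles lies in no rod.

\begin{theorem}[Akiyama \cite{Ak}]\label{Main}
Suppose that the self-affine tiling $\Tk$ is non-rod, that its tiles are connected, and that $\Xi(\Tk)$ is a Meyer set. Then, for an integer $n$ depending only on $\Tk$, multiple strong coincidence of level $n$ is equivalent to overlap coincidence. One can take $n=e\cdot N!$, where $N$ is the number of vertices of the overlap graph.
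\end{theorem}

\begin{cor}
The equivalence holds for the suspension tiling of a primitive substitution on $m\ge2$ letters whose Perron--Frobenius root is a Pisot number.
\end{cor}

Here, as usual, the substitution is replaced by a power that fixes the tiling. The tiles are intervals and every color recurs with bounded gaps, so there are no rods. The return vectors of a self-affine tiling of $\R$ with Pisot expansion factor form a Meyer set \cite{LS}, so the theorem applies.

We prove one lemma for each implication.

\begin{lemma}\label{Sum}
Assume overlap coincidence. If $U\in\Tk$ and $y\in\langle\Xi\rangle$, then $\Omega^k(U+y)$ contains a tile of $\Tk$ for some $k\ge0$.
\end{lemma}

\begin{proof}
Write $y=y_1+\dots+y_r$ with $y_i\in\Xi$, and use induction on $r$. For $r=0$ take $k=0$. For $r\ge1$, the tile $U+y_1$ overlaps some $V\in\Tk$, and $(V,U+y_1)$ is an overlap. So some $\Omega^j(U+y_1)$ contains a tile $C\in\Omega^j(V)\subset\Tk$. Then $\Omega^j(U+y)$ contains $C+Q^jy_2+\dots+Q^jy_r$. Since $Q^jy_i\in\Xi$, the induction hypothesis applies to this tile.
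\end{proof}

\begin{lemma}\label{Far}
If $\Tk$ is non-rod and its tiles are connected, then every overlap has a descendant that is either two-colored or a coincidence.
\end{lemma}

\begin{proof}
Take a tile of $\Tk$ that lies in no rod. Let $i$ be its color, and let $X$ be the union of all tiles of $\Tk$ of color $i$. As tiles are connected, each connected component of $X$ is a union of such tiles. The component $K_0$ containing our tile is therefore bounded, and so compact. Let $D$ be the largest diameter of a tile, and let $P$ be the patch of all tiles of $\Tk$ at distance at most $D$ from $K_0$.

Let $(A,B)$ be an overlap with $B\in\Tk-y$. By (F3) there are $k\ge1$ and a translate $P+t\subset\Tk$ with support in $R=Q^k(A^\circ\cap B^\circ)$. Put $K=K_0+t$. The patch $P+t$ covers the closed $D$-neighborhood of $K$, so this neighborhood lies in $R$. Moreover $P+t$ includes every tile of $\Tk$ that meets $K$, so $K$ is also a component of $X$.

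Let $p$ be a point of $K$ farthest from the origin, and let $U\in\Tk$ be a tile of color $i$ containing $p$. Then $\supp U\subset K$. By (F1), some $V\in\Tk-Q^ky$ contains $p$ and overlaps $U$. Since $\supp V\subset R$, (F2) shows that $(U',V)$ is a $k$-th descendant of $(A,B)$ for every $U'\in\Tk$ that overlaps $V$.

Suppose that none of these descendants is two-colored. Then $V$ has color $i$, say $V=U+z$, and $\supp V\subset X$ by (F1). As $V$ is connected and contains $p$, we get $\supp V\subset K$. Now $p$ lies in both $U$ and $V$, so
$$
p+z\in\supp V\subset K,\qquad p-z\in\supp U\subset K .
$$
By the choice of $p$,
$$
2|p|^2+2|z|^2=|p+z|^2+|p-z|^2\le2|p|^2 .
$$
Hence $z=0$, and $(U,V)$ is a coincidence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume overlap coincidence, and take admissible control points with $\Lam-\Lam\subset\langle\Gk\rangle$. Let $U,V\in\Tk$ and $y=c(V)-c(U)$. The pair $(U+y,V)$ is a translate of $(U-c(U),V-c(V))$, so $W=U^\circ\cap(V-y)^\circ$ is nonempty by admissibility. By \eqref{group} and (F3), there is $j\ge1$ such that $Q^jy\in\langle\Xi\rangle$ and $Q^jW$ contains a tile $C\in\Tk$. By (F2) we have $C\in\Omega^j(U)$. Thus $C+Q^jy$ belongs to $\Omega^j(U+y)$ and lies inside $Q^j\supp V$.

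Lemma \ref{Sum} gives a tile $E\in\Tk$ in some $\Omega^k(C+Q^jy)$. This tile belongs to $\Omega^{j+k}(U+y)$. It lies inside $Q^{j+k}\supp V$, so by (F2) it belongs to $\Omega^{j+k}(V)$ as well. This is strong coincidence.

\medskip

Conversely, assume that overlap coincidence fails. Call an overlap \emph{bad} if none of its descendants is a coincidence. Bad overlaps exist, and their descendants are bad. By Lemma \ref{Far}, each bad overlap has a bad two-colored descendant. Repeating this step in the finite overlap graph, we meet some bad two-colored vertex twice. That vertex lies on a cycle of length at most $N$, and this length divides $n$. So there are a bad two-colored overlap $(A,B)$ and a vector $t$ with
$$
A+t\in\Omega^n(A),\qquad B+t\in\Omega^n(B).
$$

Since $A$ and $B$ have different colors, we may define a tile map for $\Omega^n$ with $\gamma(A)=A+t$ and $\gamma(B)=B+t$. For each remaining color $i$, let $\gamma(T_i)$ be any translate of $A$ in $\Omega^n(T_i)$; one exists because $n\ge e$. Then every $\gamma(T)$ is a translate of $A$ or of $B$. By \eqref{cp}, both $c(A)$ and $c(B)$ solve $Q^nx=x+t$. As $Q$ is expansive,
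$$
c(A)=c(B)=:a .
$$
We check three properties of these control points.

\emph{They are admissible.} For every tile $T$, the tile $\gamma(T)-c(\gamma(T))$ is $A-a$ or $B-a$. Hence \eqref{cp} gives
$$
Q^n(\supp T-c(T))\supset\supp\gamma(T)-c(\gamma(T))\supset(A^\circ\cap B^\circ)-a .
$$
The last set is open, nonempty and independent of $T$.

\emph{They satisfy $\Lam-\Lam\subset\langle\Gk\rangle$.} Take $y\in\Xi$ with $B+y\in\Tk$. For $T\in\Tk$, the tile $\gamma(T)\in\Tk$ differs from $A$ or from $B+y$ by a return vector. So $Q^nc(T)=c(\gamma(T))\in a+\langle\Xi\rangle$. Thus $Q^n(\Lam-\Lam)\subset\langle\Xi\rangle$, and \eqref{group} applies.

\emph{They do not admit strong coincidence.} The pair $(A-c(A),B-c(B))$ is a translate of $(A,B)$. Since $(A,B)$ is bad, $\Omega^k(A)$ and $\Omega^k(B)$ never share a tile.

Therefore multiple strong coincidence of level $n$ fails.
\end{proof}

\begin{remark}
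The first half of the proof works at every level. It needs neither the Meyer property nor the two topological hypotheses, and the latter enter the second half only through Lemma \ref{Far}. We do not address the questions in \cite{Ak} of whether these hypotheses can be replaced by non-periodicity and whether $n=1$ suffices.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ak} S.~Akiyama, \emph{Strong coincidence and overlap coincidence}, arXiv:1509.04471 (2015).

\bibitem{AL} S.~Akiyama and J.-Y.~Lee, \emph{Overlap coincidence to strong coincidence in substitution tiling dynamics}, European J. Combin. \textbf{39} (2014), 233--243; arXiv:1403.0377.

\bibitem{AI} P.~Arnoux and S.~Ito, \emph{Pisot substitutions and Rauzy fractals}, Bull. Belg. Math. Soc. Simon Stevin \textbf{8} (2001), 181--207.

\bibitem{BSW} M.~Barge, S.~\v{S}timac and R.~F.~Williams, \emph{Pure discrete spectrum in substitution tiling spaces}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 579--597; arXiv:1107.3598.

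\bibitem{Dek} F.~M.~Dekking, \emph{The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete \textbf{41} (1978), 221--239.

\bibitem{Lee} J.-Y.~Lee, \emph{Substitution Delone sets with pure point spectrum are inter-model sets}, J. Geom. Phys. \textbf{57} (2007), 2263--2285.

\bibitem{LMS} J.-Y.~Lee, R.~V.~Moody and B.~Solomyak, \emph{Consequences of pure point diffraction spectra for multiset substitution systems}, Discrete Comput. Geom. \textbf{29} (2003), 525--560.

\bibitem{LS} J.-Y.~Lee and B.~Solomyak, \emph{Pisot family self-affine tilings, discrete spectrum, and the Meyer property}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 935--959.

\bibitem{Sol} B.~Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 695--738.

\end{thebibliography}

\end{document}
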